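\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Which Riesz distributions are measures?\\
       A proof by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the criterion for the Riesz distribution
$\cR_\alpha$ of a simple Euclidean Jordan algebra to be a complex Radon
measure. Necessity and sufficiency both come from a single change of
variables, the Schur complement, which lowers the rank by one.
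The same method yields the order of $\cR_\alpha$ for every $\alpha\in\C$.

\medskip

Nous d\'emontrons bri\`evement le crit\`ere pour que la distribution de Riesz
$\cR_\alpha$ d'une alg\`ebre de Jordan euclidienne simple soit une mesure de
Radon complexe. Les deux implications r\'esultent d'un seul changement de
variables, le compl\'ement de Schur, qui abaisse le rang d'une unit\'e.
La m\^eme m\'ethode fournit l'ordre de $\cR_\alpha$ pour tout $\alpha\in\C$.
\end{abstract}

\noindent
{\bf MSC 2020:} 43A85 (Primary); 17C99, 46F10, 62H05 (Secondary).

\section{Introduction}

The Riesz distributions $\cR_\alpha$ ($\alpha\in\C$) of a Euclidean Jordan
algebra are obtained by analytic continuation from the normalized powers of
the determinant on the positive cone \cite[Chapter~VII]{FK}.
Throughout this note $V$ is a simple Euclidean Jordan algebra, $r$ is its
rank, and $n=r+\frac d2r(r-1)$ is its dimension. Put
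\begin{equation}\label{eq.M}
  M_r \;=\; \bigl\{0,\tfrac d2,\ldots,(r-1)\tfrac d2\bigr\}
   \;\cup\; \bigl\{\alpha\in\C:\ \real\alpha>(r-1)\tfrac d2\bigr\} .
\end{equation}
The real points of $M_r$ form the Wallach set, which appears in a classical
theorem of Gindikin \cite{Gindikin}:

\begin{theorem}[{\cite[Theorem~VII.3.1]{FK}}]\label{thm.positive}
$\cR_\alpha$ is a positive measure on $V$ exactly when $\alpha\in M_r\cap\R$.
\end{theorem}

Our subject is the following stronger result. It is the main theorem of
Sokal \cite{Sokal}, who notes that it is essentially contained in work of
Hilgert and Neeb \cite[Lemma~3.3]{HN}.

\begin{theorem}\label{thm.complex}
$\cR_\alpha$ is a locally finite complex measure on $V$ exactly when
$\alpha\in M_r$.
\end{theorem}

The argument of Hilgert and Neeb is group-theoretic. Sokal's has three parts.
Away from the poles of the gamma function of the cone, he reduces the question
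to the local integrability of a power of the determinant, which he decides by
estimating a Laplace transform. At the poles he classifies the relatively
invariant measures on the boundary of the cone, using its orbit structure and
the uniqueness theorem for invariant measures. Sufficiency at the discrete
points is quoted from \cite[Proposition~VII.2.3]{FK}.
For necessity in Theorem~\ref{thm.positive} alone there is a short argument of
Shanbhag \cite{Shanbhag} and Casalis and Letac \cite{CL}, streamlined in
\cite[Appendix]{Sokal} and \cite[Appendix~B]{SS}; but it turns on a sign, and
so does not cover complex measures.

The proof below replaces all three parts by one induction. The sets
\eqref{eq.M} obey the recursion
\begin{equation}\label{eq.Mrec}
  M_r \;=\; \{0\}\,\cup\,\bigl(\tfrac d2+M_{r-1}\bigr) ,
\end{equation}
and the idea is to find the same recursion in the distributions.
On the half-space where the first diagonal entry $t$ is positive, take the
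Schur complement of that entry as a coordinate. Then $\cR_\alpha$ becomes, up
to a positive constant, the tensor product of the density
$t^{\alpha-1}/\Gamma(\alpha)$ with the Riesz distribution of rank $r-1$ and
parameter $\alpha-\frac d2$ (Proposition~\ref{prop.rec}).
This lowers the rank in both directions of the theorem, unless
$1/\Gamma(\alpha)=0$. In that case $\cR_\alpha$ is $\delta$ or one of its
derivatives, and the answer is plain. We use no Laplace transform, no orbits,
no invariant measures, and no prior knowledge of the singular Riesz measures.
The only integrability threshold needed is that of $t^{\alpha-1}$ on $(0,1)$.

The change of variables is old: it is the first step of the Cholesky
factorization, or of the Bartlett decomposition of a Wishart matrix
\cite{Bartlett}. Triangular coordinates and descent to cones of lower rank
are familiar in work on the positivity problem \cite{Gindikin,VR,FK,Ishi}, and
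Hassairi and Lajmi \cite{HL} use a block version of our substitution to
describe the singular positive Riesz measures. No novelty is claimed for
these devices. The point of this note is that one step of the factorization,
continued to all complex $\alpha$, already proves the whole of
Theorem~\ref{thm.complex}.

The proof occupies Sections~\ref{sec.rec} and~\ref{sec.app}. An Appendix, on
which it does not depend, uses the same recursion to compute the order of every
$\cR_\alpha$, a question raised in \cite[Section~1]{Sokal}.

\section{A recursion on the rank}\label{sec.rec}

We write $\N=\{0,1,2,\ldots\}$, and $\cD(U)$ for the smooth functions with
compact support in an open set $U$. From now on ``measure'' means ``locally
finite complex measure''. A distribution $T$ is a measure if and only if it
has order~0, that is, $|T(\varphi)|\le C_K\sup|\varphi|$ for each compact $K$
and all test functions $\varphi$ supported in $K$
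\cite[Section~2.1]{Hormander}.

Let $e$ be the unit of $V$, $\Delta$ its determinant (a homogeneous polynomial
of degree $r$), and $\Omega$ the open cone of elements with positive
eigenvalues. Norms and Lebesgue measures refer to the inner product
$(x|y)=\tr(xy)$. For $\real\alpha>(r-1)\frac d2$ one defines
\begin{equation}\label{eq.def}
  \cR_\alpha(\varphi)=\frac1{\Gamma_\Omega(\alpha)}
     \int_\Omega\varphi(x)\,\Delta(x)^{\alpha-\frac nr}\,dx ,
  \quad
  \Gamma_\Omega(\alpha)=(2\pi)^{\frac{n-r}2}
     \prod_{j=0}^{r-1}\Gamma\bigl(\alpha-j\tfrac d2\bigr) .
\end{equation}
About the Riesz distributions we quote only the theorem that constructs them
\cite[Theorem~VII.2.2 et seq.]{FK}: the family \eqref{eq.def} extends to an
entire family of distributions on $V$, with
\begin{equation}\label{eq.shift}
  \cR_0=\delta , \qquad \Delta(\partial)\,\cR_\alpha=\cR_{\alpha-1} .
\end{equation}
By analytic continuation, each $\cR_\alpha$ is supported in $\overline\Omega$.

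For the rest of this section let $r\ge2$, and fix a primitive idempotent $c$.
The eigenspaces of multiplication by $c$, for the eigenvalues $1,\frac12,0$,
give the orthogonal Peirce decomposition \cite[Chapter~IV]{FK}
\[
  V=\R c\oplus W\oplus V' , \qquad \|c\|=1, \qquad m:=\dim W=(r-1)d .
\]
Here $V'$ is a simple Euclidean Jordan algebra of rank $r'=r-1$, with unit
$e-c$, with the restricted trace, and with the same $d$ (the value of $d$ being
irrelevant in rank~1). A prime will mark the objects attached to $V'$.
From the formulas for $n$ and $\Gamma_\Omega$ we read off
\begin{equation}\label{eq.constants}
  \frac nr=1+\frac m2=\frac{n'}{r'}+\frac d2 ,
  \qquad
  \Gamma_\Omega(\alpha)=(2\pi)^{m/2}\,\Gamma(\alpha)\,
      \Gamma_{\Omega'}\bigl(\alpha-\tfrac d2\bigr) .
\end{equation}

Let $H=\{x\in V:(x|c)>0\}$, a half-space containing $\Omega$.
For $t\ge0$, $z\in W$ and $y\in V'$, set
\[
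  \Phi(t,z,y)\;=\;tc\,+\,\sqrt t\,z\,+\,\bigl[(e-c)z^2+y\bigr] ;
\]
the three terms lie in $\R c$, $W$ and $V'$ respectively.
For real symmetric matrices, with $z$ identified with a column vector, this
reads
\[
  \Phi(t,z,y)=\begin{pmatrix} t & \sqrt t\,z^{\mathsf T}\\
                    \sqrt t\,z & zz^{\mathsf T}+y\end{pmatrix},
\]
so that $y$ is the Schur complement of the entry $t$. Its usual properties
hold in general:

\begin{lemma}\label{lem.schur}
\leavevmode
\begin{itemize}
\item[(a)] $\Phi$ is a diffeomorphism of $(0,\infty)\times W\times V'$ onto
  $H$, with Jacobian $t^{m/2}$.
\item[(b)] Let $t>0$. Then $\Delta(\Phi(t,z,y))=t\,\Delta'(y)$, and
  $\Phi(t,z,y)\in\Omega$ if and only if $y\in\Omega'$.
\item[(c)] $\Phi$ is a proper map on
  $[0,\infty)\times W\times\overline{\Omega'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map is triangular: one solves in turn for $t$, $z$ and $y$.

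(b) For $z=0$ this holds because the eigenvalues of $tc+y$ are $t$ and those
of $y$. The general case follows by Gaussian elimination, which in a Jordan
algebra takes this form \cite[Section~VI.3, in particular Lemma~VI.3.1]{FK}:
for each $w\in W$ there is a unipotent linear automorphism $\tau(w)$ of
$\Omega$ with
\[
  \tau(w)(tc+y)=tc+tw+t(e-c)w^2+y .
\]
It preserves $\Delta$, by the rule $\Delta(gx)=(\Det g)^{r/n}\Delta(x)$
\cite[Proposition~III.4.3]{FK}.\footnote{
  Explicitly, $\tau(w)=\exp X$, where $X=L(w)+2[L(w),L(c)]$ lies in the Lie
  algebra of the automorphism group of $\Omega$, and $L$ denotes Jordan
  multiplication. The Peirce multiplication rules give $Xc=w$, \
  $Xv=2(e-c)(wv)\in V'$ for $v\in W$, and $X=0$ on $V'$.
  Hence $X^3=0$, and the displayed formula follows.}
Now note that $\Phi(t,z,y)=\tau(z/\sqrt t)(tc+y)$.

(c) We have $\tr z=(z|e)=0$ and
$\tr\bigl((e-c)z^2\bigr)=((e-c)z\,|\,z)=\frac12\|z\|^2$.
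Also $\tr y\ge\|y\|$ when the eigenvalues of $y$ are nonnegative. So
$\tr\Phi(t,z,y)\ge t+\frac12\|z\|^2+\|y\|$ on the closed set in question.
\end{proof}

For $\varphi\in\cD(V)$ define $\varphi_{t,z}\in\cD(V')$ by
$\varphi_{t,z}(y)=\varphi(\Phi(t,z,y))$. This is just a translate of
$\varphi$, restricted to $V'$.

\begin{proposition}\label{prop.rec}
Let $\alpha\in\C$ and $\varphi\in\cD(V)$. If $\real\alpha>0$, or if
$\supp\varphi\subset H$, then
\begin{equation}\label{eq.rec}
  \cR_\alpha(\varphi)\;=\;\frac{(2\pi)^{-m/2}}{\Gamma(\alpha)}
   \int_0^\infty\!\!\int_W
     \cR'_{\alpha-d/2}(\varphi_{t,z})\;t^{\alpha-1}\,dz\,dt .
\end{equation}
\end{proposition}

\begin{proof}
For large $\real\alpha$, substitute $x=\Phi(t,z,y)$ in \eqref{eq.def}.
By Lemma~\ref{lem.schur}(a,b) and \eqref{eq.constants}, the domain becomes
$(0,\infty)\times W\times\Omega'$ and
\[
  \frac{\Delta(x)^{\alpha-\frac nr}\,dx}{\Gamma_\Omega(\alpha)}
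  \;=\;
  \frac{t^{\alpha-1}\,dt\,dz}{(2\pi)^{m/2}\,\Gamma(\alpha)}\cdot
  \frac{\Delta'(y)^{(\alpha-\frac d2)-\frac{n'}{r'}}\,dy}
       {\Gamma_{\Omega'}(\alpha-\frac d2)} ,
\]
which gives \eqref{eq.rec}. It remains to check that the right side of
\eqref{eq.rec} is analytic in $\alpha$. By \eqref{eq.shift},
\[
  F(t,z,\alpha):=\cR'_{\alpha-d/2}(\varphi_{t,z})
   =\cR'_{\alpha-d/2+k}\bigl(\Delta'(-\partial)^k\varphi_{t,z}\bigr)
   \qquad(k\in\N) .
\]
For bounded $\alpha$ and large $k$ the last expression is an integral against
a continuous density. Hence $F$ is continuous on $[0,\infty)\times W\times\C$
and entire in $\alpha$. By Lemma~\ref{lem.schur}(c), it vanishes for $(t,z)$
outside a compact set independent of $\alpha$. So the right side of
\eqref{eq.rec} is analytic for $\real\alpha>0$. If $\supp\varphi\subset H$,
then $F$ also vanishes for $t<\min_{x\in\supp\varphi}(x|c)$, and the right side
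is entire.
\end{proof}

\section{Application to complex and positive measures}\label{sec.app}

\begin{proof}[Proof of Theorem~\ref{thm.complex}]
If $\alpha=-k$ with $k\in\N$, then $\cR_\alpha=\Delta(\partial)^k\delta$ by
\eqref{eq.shift}. This has order $rk$, so it is a measure precisely when
$k=0$, as claimed. For $\alpha\notin-\N$ we have $1/\Gamma(\alpha)\ne0$, and we
use induction on $r$.

Let $r=1$. If $\real\alpha>0$, then \eqref{eq.def} defines a measure.
For any $\alpha$, analytic continuation shows that $\cR_\alpha$ equals
$x^{\alpha-1}dx/\Gamma(\alpha)$ on $(0,\infty)$. If $\real\alpha\le0$, this has
infinite total variation on $(0,1)$, so $\cR_\alpha$ is not a measure on $\R$.

Now let $r\ge2$, and suppose that $\alpha\in M_r$. Since $\alpha\neq0$, we have
$\real\alpha>0$ and $\alpha-\frac d2\in M_{r-1}$. By induction,
\[
  \frac{t^{\alpha-1}\,dt\,dz}{(2\pi)^{m/2}\,\Gamma(\alpha)}
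  \otimes\cR'_{\alpha-d/2}
\]
is a measure on $[0,\infty)\times W\times\overline{\Omega'}$.
Formula \eqref{eq.rec} says that $\cR_\alpha$ is its image under the proper map
$\Phi$. So $\cR_\alpha$ is a measure.

Conversely, suppose that $\cR_\alpha$ is a measure. Fix
$h\in\cD((0,\infty)\times W)$ with
$\iint h(t,z)\,t^{\alpha-1}\,dz\,dt=(2\pi)^{m/2}\,\Gamma(\alpha)$.
For $\psi\in\cD(V')$ the function $(h\otimes\psi)\circ\Phi^{-1}$ belongs to
$\cD(H)$, and \eqref{eq.rec} gives
\begin{equation}\label{eq.slice}
  \cR'_{\alpha-d/2}(\psi)\;=\;
  \cR_\alpha\bigl((h\otimes\psi)\circ\Phi^{-1}\bigr) .
\end{equation}
If $\psi$ is supported in a compact set $K$, the test function on the right is
supported in the compact set $\Phi(\supp h\times K)$ and bounded by
$\sup|h|\,\sup|\psi|$. Thus $\cR'_{\alpha-d/2}$ has order~0. By induction
$\alpha-\frac d2\in M_{r-1}$, and so $\alpha\in M_r$ by \eqref{eq.Mrec}.
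\end{proof}

\noindent{\bf Remarks.}
1. Theorem~\ref{thm.positive} follows as well. For real $\alpha\in M_r$, every
measure in the induction above is positive. For nonreal $\alpha\in M_r$, the
density in \eqref{eq.def} has nonconstant argument, so $\cR_\alpha$ is not
positive.

2. The positive poles of $\Gamma_\Omega$ outside $M_r$ are the cases that call
for invariant measures in \cite{Sokal}. Here they need no separate treatment.
For example, take $r=2$, $d=4$ and $\alpha=1$, the fundamental solution of the
wave equation in six space-time dimensions. The left side of \eqref{eq.slice}
is then the first derivative of $\delta$ on the line, so $\cR_1$ is not a
measure.

\appendix
\section{Remarks on the order of $\cR_\alpha$}

Formulas \eqref{eq.rec} and \eqref{eq.slice} compare distributions of any
order, and lead to the following extension of Theorem~\ref{thm.complex}.

\begin{theorem}\label{thm.order}
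Let $\alpha\in\C$. Let $\ell$ be the least $j\in\{0,\ldots,r-1\}$ with
$j\frac d2-\alpha\in\N$, and put $\ell=r$ if there is no such $j$.
Then, for $N\in\N$, the distribution $\cR_\alpha$ has order $\le N$ if and only
if
\begin{equation}\label{eq.order}
\begin{aligned}
  N&>(r-j)\bigl(j\tfrac d2-\real\alpha\bigr)\quad\text{for }0\le j<\ell,
  \quad\text{and}\\
  N&\ge(r-\ell)\bigl(\ell\tfrac d2-\real\alpha\bigr) .
\end{aligned}
\end{equation}
\end{theorem}

The recursion controls $\cR_\alpha$ away from the origin. At the origin we use
a standard dyadic scaling argument. Let $\|\varphi\|_N$ be the largest sup norm
of a partial derivative of $\varphi$ of order $\le N$.

\begin{lemma}\label{lem.homog}
Let $s\in\C$, and let $T$ be a distribution on $V$ with
$T(\varphi(\lambda\,\cdot))=\lambda^{-s}\,T(\varphi)$ for all $\lambda>0$ and
$\varphi\in\cD(V)$. Assume that $T$ is not zero on $V\setminus\{0\}$.
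Then $T$ has order $\le N$ on $V$ if and only if it has order $\le N$ on
$V\setminus\{0\}$ and $N+\real s>0$.
\end{lemma}

\begin{proof}
Suppose that $N+\real s\le0$. A partition of unity provides $\varphi$,
supported in some shell $a<\|x\|<2a$, with $T(\varphi)=1$. The terms of
$f_J=\sum_{j=0}^{J-1}2^{js}\varphi(2^j\,\cdot)$ have disjoint supports in a
fixed ball, so $\|f_J\|_N\le\|\varphi\|_N$. But $T(f_J)=J$, so $T$ does not
have order $\le N$. This proves necessity.

For sufficiency, fix $\chi\in\cD(V)$ equal to 1 near 0, and put
$\theta=\chi-\chi(2\,\cdot)\in\cD(V\setminus\{0\})$. We must show that
$|T(\varphi)|\le C\|\varphi\|_N$ for $\varphi$ supported in a fixed compact set.
Subtracting $\chi$ times a Taylor polynomial, whose coefficients are bounded by
$\|\varphi\|_N$, we may assume that all derivatives of $\varphi$ of order $<N$
vanish at 0. Put $\varphi_j=\varphi(2^{-j}\,\cdot)$. Taylor's formula then
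gives
\[
  \|\theta\varphi_j\|_p+\|\chi\varphi_j\|_p\le C_p\,2^{-jN}\|\varphi\|_p
  \qquad(p\ge N,\ j\ge0) .
\]
Since $\chi=\sum_{j<J}\theta(2^j\,\cdot)+\chi(2^J\,\cdot)$, homogeneity yields
\[
  T(\varphi)=T((1-\chi)\varphi)+\sum_{j=0}^{J-1}2^{-js}\,T(\theta\varphi_j)
     +2^{-Js}\,T(\chi\varphi_J) .
\]
The last term is $O(2^{-J(N+\real s)})$, because $T$ has some finite order $p$
near $\supp\chi$; so it tends to 0. The other terms involve only fixed compact
subsets of $V\setminus\{0\}$, and together they are bounded by
$C\|\varphi\|_N\bigl(1+\sum_{j\ge0}2^{-j(N+\real s)}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.order}]
We use induction on $r$, proving at the same time that $\cR_\alpha\ne0$.
If $\ell=0$, then $\cR_\alpha=\Delta(\partial)^{-\alpha}\delta$ is nonzero and
has order $-r\alpha$, as required. So let $\ell\ge1$, that is,
$\alpha\notin-\N$. By \eqref{eq.def} and analytic continuation, $\cR_\alpha$
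has the homogeneity required in Lemma~\ref{lem.homog}, with $s=r\alpha$.
The inequality $N+\real s>0$ is the case $j=0$ of \eqref{eq.order}.
If $r=1$, then $\cR_\alpha$ is a smooth function, not identically zero, on
$\R\setminus\{0\}$, and the lemma finishes the proof.

Let $r\ge2$. The identity \eqref{eq.slice} holds for all $\alpha\notin-\N$.
It shows that the restriction of $\cR_\alpha$ to $H$ is nonzero, and that its
order is at least that of $\cR'_{\alpha-d/2}$. By \eqref{eq.rec} the two orders
are equal. The inequalities \eqref{eq.order} for rank $r-1$ and parameter
$\alpha-\frac d2$ are exactly those for $r$ and $\alpha$ with the case $j=0$
omitted. By induction they therefore decide whether $\cR_\alpha$ has order
$\le N$ on $H$, for any choice of $c$.

Now let $c$ run through a Jordan frame $c_1,\ldots,c_r$. The corresponding
half-spaces cover $\overline\Omega\setminus\{0\}$, since
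$\sum_i(x|c_i)=\tr x>0$ there. As $\cR_\alpha$ vanishes outside
$\overline\Omega$, the same inequalities decide whether it has order $\le N$
on $V\setminus\{0\}$. Lemma~\ref{lem.homog} completes the proof.
\end{proof}

\end{document}
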